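\documentclass[english]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\su}{\subseteq}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\title{Improving Behrend's construction:\\ A short proof via multiplication by $-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}\noindent
We give a short, self-contained proof of the lower bounds of Elsholtz, Hunter, Proske and Sauermann for sets without three-term arithmetic progressions in $\{1,\dots,N\}$ and in $\mathbb{F}_p^n$. It uses a pentagon of area $7/36$ in which no three points sum to zero modulo $1$. Such a set can be combined with half of its pre-image under multiplication by $-2$, and this accounts for the constant $7/24=(3/2)\cdot(7/36)$ in their bounds.
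\end{abstract}

\section{Introduction}

A subset of an abelian group is \emph{progression-free} if it has no three distinct elements $x,y,z$ satisfying $x+z=2y$. We write $r_3(N)$ for the size of a largest progression-free subset of $\{1,\dots,N\}$, and $r_3(G)$ for the same quantity in a finite abelian group $G$. The study of $r_3(N)$ goes back to Erd\H{o}s and Tur\'an \cite{erdos-turan}. Kelley and Meka \cite{kelley-meka} showed that $r_3(N)\le N\exp(-c(\log N)^{1/12})$ for some $c>0$, and the exponent $1/12$ was later raised by Bloom and Sisask \cite{bloom-sisask} and by Raghavan \cite{raghavan}.

In the other direction, Behrend \cite{behrend} proved in 1946 that
\begin{equation}\label{eq-shape}
r_3(N)\ge N\cdot 2^{-(C+o(1))\sqrt{\log_2 N}}
\end{equation}
with $C=2\sqrt2\approx 2.828$. Elkin \cite{elkin} sharpened the $o(1)$-term, and Green and Wolf \cite{green-wolf} reproved his bound by working in a torus. The constant $C$ was first lowered in 2024. Building on \cite{eps,hunter}, Elsholtz, Hunter, Proske and Sauermann \cite[Theorem 1.1]{ehps} obtained (\ref{eq-shape}) with $C=2\sqrt{\log_2(24/7)}\approx2.667$. The purpose of this note is to give a simpler proof of their theorem, in the following explicit form.

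\begin{theorem}\label{thm-integers}
Let $C=2\sqrt{\log_2(24/7)}$. Every integer $N\ge2$ satisfies
\[r_3(N)\ge \frac{N\cdot 2^{-C\sqrt{\log_2 N}}}{3000\log_2 N}.\]
\end{theorem}

The same argument gives the other two theorems of \cite{ehps}. The first concerns $\mathbb{F}_p^n$, where the constructions of Salem and Spencer \cite{salem-spencer} and of Behrend yield only $((p+1)/2)^{n-o(n)}$ points. Note that $\sqrt{7/24}>0.54$.

\begin{theorem}\label{thm-fields}
Fix a prime $p$ and $0<c<\sqrt{7/24}$. Then $r_3(\mathbb{F}_p^n)\ge(cp)^n$ for all large $n$.
\end{theorem}

This follows from a bound for all finite abelian groups.

\begin{theorem}\label{thm-groups}
Let $G=\Z_{m_1}\times\dots\times\Z_{m_n}$ with $n\ge1$, and let $m=\max\{m_1,\dots,m_n\}$. Then
\[r_3(G)\ge\frac{(7/24)^{n/2}}{96m^2n^2}\cdot|G|.\]
\end{theorem}

The denominators in Theorems \ref{thm-integers} and \ref{thm-groups} are slightly smaller than those in \cite{ehps}, which have order $(\log N)^{3/2}$ and $m^2n^3$.

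As in \cite{ehps,hunter}, we run Behrend's argument on a power of a planar set that carries a function with a convexity property modulo $1$. The difficulty lies in producing this set and this function. In \cite{ehps}, the set consists of three different polygons, and the function combines two quadratic terms of different scales. The verification first determines how the coordinate sum can wrap around, and then analyses separately the progressions whose outer terms have nearly equal coordinate sums.

The work closest to ours is that of Elsholtz and Roth \cite{elsholtz-roth}. They reach the better constant $C<2.60685$, which we do not recover, through an induction on the dimension, a quantitative version of that induction, and a computer calculation. Their first step is a modification of the planar set of \cite{eps}, for which they check a qualitative property, reducibility, slice by slice. Our set $T$ with $\eps=0$ is their set $E(5/12)$, up to its boundary and the substitution $(u,s)=(1/2-x_2,\,x_1+1/4)$. Fact \ref{fact-P}(ii) below is a symmetric form of the property (B) that they verify for it \cite[Section 4]{elsholtz-roth}.

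Our simplification comes from observing that the homomorphism $x\mapsto-2x$ maps one part of this set onto the other. Behrend's own function, the squared Euclidean length, can therefore be used on each part as a whole, and one piecewise linear term handles every progression that meets both parts. There is no need to examine slices, to compare nearby slices, or to use induction.

Section \ref{sect-overview} reduces our task to a statement about the two-dimensional torus, Section \ref{sect-deduction} derives the three theorems, and Section \ref{sect-block} proves the two-dimensional statement. None of the cited results is used in the proofs.

\textit{Notation.} Let $\T^n=\R^n/\Z^n$, with its uniform probability measure $\mu$. We write $|v|$ for the Euclidean length of $v\in\R^n$. For $x$ in $\R^n$ or $\T^n$, we write $\|x\|$ for the least length of a vector congruent to $x$ modulo $\Z^n$. Thus $\|x\|^2=\|x_1\|^2+\dots+\|x_n\|^2\le n/4$. The symbol $\equiv$ denotes congruence modulo $\Z^n$.

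\section{Proof Overview}\label{sect-overview}

All three theorems are instances of the next proposition, which applies to any finite set that a homomorphism maps to well-separated points of a torus.

\begin{proposition}\label{prop-main}
Let $k$ and $m$ be positive integers, and let $X$ be a finite subset of an abelian group $G$. Suppose that $\varphi:G\to\T^{2k}$ is a homomorphism with $\|\varphi(x)-\varphi(z)\|\ge1/m$ for all distinct $x,z\in X$. Then $X$ has a progression-free subset of size at least
\[\frac{(7/24)^k}{48k^2m^2}\cdot|X|.\]
\end{proposition}

With $1/4$ in place of $7/24$, this is Behrend's argument. A progression modulo $1$ inside the square $(0,1/2)^2$ is a progression in $\R^2$, and so it satisfies the parallelogram law
\begin{equation}\label{eq-parallelogram}
|x|^2+|z|^2-2|y|^2=\tfrac12|x-z|^2.
\end{equation}
Only an inequality in one direction is needed here, and such an inequality can be arranged on a larger set. The following is our version of \cite[Proposition 2.2]{ehps}.

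\begin{proposition}\label{prop-block}
For each $0<\eps\le1/6$ there are an open set $T\su\T^2$ with $\mu(T)\ge\frac7{24}(1-3\eps)$ and a function $f:T\to[0,1/\eps)$ such that
\begin{equation}\label{eq-convex}
f(x)+f(z)-2f(y)\ge\tfrac12\|x-z\|^2
\end{equation}
whenever $x,y,z\in T$ satisfy $x+z=2y$ in $\T^2$.
\end{proposition}

The idea is to read the equation of a progression as $x+z+(-2y)=0$. Cutting one corner off Behrend's square leaves a set $P$ in which no three points sum to zero. Hence a point $y$ with $-2y\in P$ is never a mid-point of two points of $P$, and we will see that half of these points $y$ can be added to $P$. The cut multiplies the area by $7/9$ and the new points multiply it by $3/2$, which turns $1/4$ into $7/24$.

The step from Proposition \ref{prop-block} to Proposition \ref{prop-main} is the usual one, with a random shift and the pigeonhole principle, as in \cite{ehps,green-wolf}.

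\begin{proof}[Proof of Proposition \ref{prop-main} assuming Proposition \ref{prop-block}]
Take $T$ and $f$ for $\eps=1/(6k)$. Bernoulli's inequality gives $\mu(T^k)\ge\frac12(7/24)^k$. By averaging over $a\in\T^{2k}$, we can fix $a$ such that
\[X'=\{x\in X\mid a+\varphi(x)\in T^k\}\]
has at least $\frac12(7/24)^k|X|$ elements. For $x\in X'$, let $F(x)\in[0,6k^2)$ be the sum of the values of $f$ at the $k$ components of $a+\varphi(x)\in T^k$. Split $[0,6k^2)$ into $24k^2m^2$ half-open intervals of length $1/(4m^2)$. For one of them, the set $A\su X'$ that $F$ maps into it has size at least $|X'|/(24k^2m^2)$, as required.

If distinct $x,y,z\in A$ satisfied $x+z=2y$, then adding (\ref{eq-convex}) over the $k$ components would give
\[\frac1{2m^2}>F(x)+F(z)-2F(y)\ge\frac12\|\varphi(x)-\varphi(z)\|^2\ge\frac1{2m^2}.\]
So $A$ is progression-free.
\end{proof}

\section{Deduction of main results}\label{sect-deduction}

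In each case we only have to choose the homomorphism $\varphi$.

\begin{proof}[Proof of Theorems \ref{thm-groups} and \ref{thm-fields}]
Let $k=\lceil n/2\rceil$ and $\varphi(x_1,\dots,x_n)=(x_1/m_1,\dots,x_n/m_n)$, with a zero coordinate appended if $n$ is odd. Distinct elements of $G$ have images at distance at least $1/m$, so Proposition \ref{prop-main} applies with $X=G$. Since $k\le n$ and $(7/24)^k\ge\frac12(7/24)^{n/2}$, we obtain Theorem \ref{thm-groups}. Taking $m_1=\dots=m_n=p$ and letting $n$ grow gives Theorem \ref{thm-fields}.
\end{proof}

For the integers we use Behrend's expansion in base $m$, written as a homomorphism.

\begin{proof}[Proof of Theorem \ref{thm-integers}]
Put $L=\log_2N$ and $\lambda=\log_2(24/7)$, and let $k=\lceil\sqrt{L/\lambda}\,\rceil$ and $m=\lceil N^{1/(2k)}\rceil$. Define $\varphi:\Z\to\T^{2k}$ by
\[\varphi(x)=\Big(\frac xm,\frac x{m^2},\dots,\frac x{m^{2k}}\Big).\]
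Given distinct $x,z\in\{1,\dots,N\}$, let $j\ge1$ be minimal with $m^j\nmid x-z$. Then $j\le2k$, because $0<|x-z|<m^{2k}$. The number $(x-z)/m^j$ is a multiple of $1/m$ but not an integer, so $\|\varphi(x)-\varphi(z)\|\ge1/m$. As $m^2\le4N^{1/k}$, Proposition \ref{prop-main} yields
\[r_3(N)\ge\frac{N\cdot2^{-\lambda k-L/k}}{192k^2}\ge\frac{N\cdot 2^{-2\sqrt{\lambda L}-\lambda}}{768L}\ge\frac{N\cdot2^{-2\sqrt{\lambda L}}}{3000L},\]
where the second step uses $\sqrt{L/\lambda}\le k\le\sqrt{L/\lambda}+1\le2\sqrt L$.
\end{proof}

\section{Construction of the building block}\label{sect-block}

It remains to prove Proposition \ref{prop-block}. Fix $0<\eps\le1/6$, and represent the points of $\T^2$ by vectors in $[-1/2,1/2)^2$.

\begin{definition}\label{defi-T}
Let $T=P\cup Q$, where
\begin{align*}
P&=\Big\{x\in\Big(\eps,\frac12\Big)\times\Big(0,\frac12\Big)\,\Big|\,x_1+x_2<\frac23\Big\},\\
Q&=\Big(-\frac12P\Big)\cup\Big(\Big(0,\frac12\Big)-\frac12P\Big).
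\end{align*}
For $x\in P$ let $\bar x=x$, and for $x\in Q$ let $\bar x$ be the point of $P$ with $\bar x\equiv-2x$.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=6.5]
\def\e{0.03}
\filldraw[fill=blue!25,draw=blue] (\e,0)--(1/2,0)--(1/2,1/6)--(1/6,1/2)--(\e,1/2)--cycle;
\filldraw[fill=red!20,draw=red] (-\e/2,0)--(-1/4,0)--(-1/4,-1/12)--(-1/12,-1/4)--(-\e/2,-1/4)--cycle;
\filldraw[fill=red!20,draw=red] (-\e/2,1/2)--(-1/4,1/2)--(-1/4,5/12)--(-1/12,1/4)--(-\e/2,1/4)--cycle;
\draw[gray,dashed] (1/6,1/2)--(1/2,1/2)--(1/2,1/6);
\draw[->] (-0.35,0)--(0.62,0) node[anchor=west]{$x_1$};
\draw[->] (0,-0.3)--(0,0.6) node[anchor=south]{$x_2$};
\draw (1/2,0) node[anchor=north]{$\frac12$};
\draw (-1/4,0) node[anchor=south]{$-\frac14$};
\draw (1/2,1/6) node[anchor=west]{\footnotesize$(\frac12,\frac16)$};
\draw (1/6,1/2) node[anchor=south]{\footnotesize$(\frac16,\frac12)$};
\draw (0.21,0.2) node{$P$};
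\draw (-0.11,-0.1) node{$Q$};
\draw (-0.11,0.4) node{$Q$};
\end{tikzpicture}
\caption{Modulo $1$, multiplication by $-2$ maps each of the two small pentagons onto $P$.}
\label{figure-T}
\end{figure}

The pentagon $P$ is a square of area $1/4$ without a triangle of area $1/18$ and a strip of area $\eps/2$ (see Figure \ref{figure-T}). The set $Q$ consists of two disjoint copies of $P$ scaled by $1/2$, both lying in the strip $-1/4<x_1<-\eps/2$. Therefore
\[\mu(T)=\frac32\mu(P)=\frac32\Big(\frac7{36}-\frac\eps2\Big)\ge\frac7{24}(1-3\eps).\]

\begin{fact}\label{fact-P}
Let $u,v,w\in P$, not necessarily distinct.
\begin{itemize}
\item[(i)] If $u+w\equiv2v$, then $u+w=2v$.
\item[(ii)] We have $u+v+w\not\equiv0$.
\end{itemize}
\end{fact}

\begin{proof}
The coordinates of $u+w-2v$ lie in $(-1,1)$, which gives (i). The two coordinates of $u+v+w$ are positive and their sum is less than $2$, so they cannot both be integers.
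\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-block}]
For $x\in T$, set
\[h(x)=\max\{0,-2x_1\}\qquad\text{and}\qquad f(x)=|\bar x|^2+\frac{h(x)}{\eps}.\]
On $P$ we have $h(x)=0$, and on $Q$ we have $h(x)=\bar x_1\in(\eps,1/2)$. Also $|\bar x|^2\le(\bar x_1+\bar x_2)/2<1/3$, so $0\le f<1/\eps$. Now let $x,y,z\in T$ satisfy $x+z\equiv2y$.

\medskip\noindent\textit{Case 1: The three points all lie in $P$, or all lie in $Q$.} Then $\bar x+\bar z\equiv2\bar y$, and hence $\bar x+\bar z=2\bar y$ by Fact \ref{fact-P}(i). In particular $h(x)+h(z)=2h(y)$, and (\ref{eq-parallelogram}) gives
\[f(x)+f(z)-2f(y)=\tfrac12|\bar x-\bar z|^2.\]
For points of $P$ we have $x-z=\bar x-\bar z$, and for points of $Q$ we have $x-z\equiv2x-2y\equiv\bar y-\bar x=(\bar z-\bar x)/2$. Either way $\|x-z\|\le|\bar x-\bar z|$, which proves (\ref{eq-convex}).

\medskip\noindent\textit{Case 2: Both $P$ and $Q$ contain one of the three points.} We claim that
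\[h(x)+h(z)-2h(y)>\eps.\]
If $y\in P$, this holds because $h(y)=0$ and one of $x,z$ lies in $Q$. If $y\in Q$, then $x+z+\bar y\equiv0$, so by Fact \ref{fact-P}(ii) the points $x$ and $z$ are not both in $P$. By symmetry we may then assume $x\in Q$ and $z\in P$. The integer $x_1+z_1-2y_1$ lies in $(-1/4,1)$ and so is zero. Thus $h(x)+h(z)-2h(y)=-2x_1+4y_1=2z_1>\eps$, as claimed. It follows that
\[f(x)+f(z)-2f(y)>1-2|\bar y|^2>\frac13>\frac12\|x-z\|^2.\qedhere\]
\end{proof}

We remark that this argument shows, without any computation of areas, why Behrend's cube $(0,1/2)^d$ can be beaten. In any dimension $d$, let $P$ be the part of the cube where $x_1>\eps$ and $x_1+\dots+x_d<d/3$ (a threshold familiar from tri-colored sum-free sets \cite{kss}). Let $Q$ consist of the points with $-1/4<x_1<0$ and $-2x\in P$ modulo $1$. Fact \ref{fact-P} and the proof of (\ref{eq-convex}) remain valid, with $f(x)=|\bar x|^2+d\cdot h(x)/\eps$, and again $\mu(P\cup Q)=\frac32\mu(P)$. A coordinate of a random point of the cube has mean $1/4<1/3$. So for large $d$ and small $\eps$, the set $P$ is almost the whole cube, and $P\cup Q$ is almost $3/2$ times as large.

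\end{document}
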